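\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\DA}{\mathcal D_A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\NN}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Weak dispersion in a critical magnetic field]{A bilinear virial inequality and weak dispersion for the Dirac equation with a critical magnetic field}
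\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three dimensional Dirac flow in a magnetic field $B\in L^{3/2}$ of arbitrary size. We prove that the spectrum is absolutely continuous apart from zero modes, and that the sharp smoothing estimate holds on their orthogonal complement if and only if they decay like $|x|^{-2}$ in the mean. This is always so for $B\in L^{3/2,1}$, and may fail in every larger Lorentz space $L^{3/2,q}$. The main tool is a bilinear virial inequality for the stationary equation.
\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle of spin $1/2$ and mass $m\in\R$, moving in a static magnetic field $B=\curl A$, is described by the flow $e^{it\HH}$ on $L^2(\R^3;\C^4)$, where
\[
\HH=\DA+m\beta,\qquad \DA=-i\alpha\cdot\nabla_A,\qquad \nabla_A=(\nabla_1,\nabla_2,\nabla_3)=\nabla-iA,
\]
and, in terms of the Pauli matrices $\sigma_k$,
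\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\Sigma_k=\begin{pmatrix}\sigma_k&0\\0&\sigma_k\end{pmatrix}.
\]
We write $\D$ for the free massless operator. The anticommutation rules give
\begin{equation}\label{square}
\HH^2=\DA^2+m^2,\qquad \DA^2=-\Delta_A-\Sigma\cdot B .
\end{equation}
We ask for which fields the particle leaves every ball as fast as a free one does. The only Lebesgue norm of $B$ which is invariant under the scaling of the problem is that of $L^{3/2}$. Except in Theorem \ref{thm:weak}, we work under the following hypothesis.

\begin{quote}
\textsc{Assumption (B)}: $B\in L^{3/2}(\R^3;\R^3)$ and $\dv B=0$.
\end{quote}

Our estimates are gauge invariant, and we choose the Coulomb gauge, so that $A\in L^3$ and $\nabla A\in L^{3/2}$. Then $\alpha\cdot A$ is $\D$-compact, and $\DA$ is selfadjoint on $H^1$ with essential spectrum $\R$. The elements of $\ker\DA$ are called \emph{zero modes}. They form a finite dimensional space, which reduces $\HH$ and can be nontrivial \cite{LY}.

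Boussaid, D'Ancona and Fanelli \cite[Theorem 1.3]{BDF} derived the smoothing estimate
\begin{equation}\label{old}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}|e^{it\DA}f|^2\,dx\,dt\lesssim\|f\|_{L^2}^2
\end{equation}
from a virial identity, assuming that the three quantities
\begin{equation}\label{oldhyp}
\begin{gathered}
C_0=\||x|^2B\|_{L^\infty},\qquad C_1=\||x|^{1/2}x\wedge B\|_{L^2_rL^\infty(S_r)},\\
C_2=\||x|^2\partial_rB\|_{L^1_rL^\infty(S_r)}
\end{gathered}
\end{equation}
are small; see \cite{C} for other dimensions. The closest results for large fields are the following two. D'Ancona and Okamoto \cite{DO} treat the massless flow when zero is neither an eigenvalue nor a resonance, under conditions which include $|B|\lesssim|x|^{-2-\delta}$ and $\sum_j2^{2j}\sup_{|x|\sim2^j}|B|<\infty$. Erdo\u gan, Goldberg and Green \cite{EGG} treat continuous potentials which are $O(\langle x\rangle^{-1-\delta})$, or $O(\langle x\rangle^{-2-\delta})$ if $m\ne0$, with regular thresholds. Both papers admit matrix potentials which are not magnetic, and \cite{EGG} needs no derivative of $A$; we do not cover these cases. Dispersive estimates in the presence of a zero eigenvalue are studied in \cite{G}, for polynomially decaying potentials. Embedded eigenvalues of magnetic Dirac operators are excluded in \cite{CFK,HK} under weighted conditions on $B$, while the $L^p$ theory for Schr\"odinger operators is due to \cite{IJ,KT}.

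Here we assume no smallness, no pointwise bound, no derivative of $B$ and no spectral condition, and we determine exactly when the smoothing estimate holds. To our knowledge, even the absence of embedded eigenvalues is new under (B).

The results are stated in the rest of the Introduction. Section 2 contains the virial computations, Section 3 a unique continuation theorem, and Section 4 the proofs of the smoothing estimates. The Appendix deals with zero modes.

\subsection{Virial identities}

We write $\|\cdot\|_p$ and $\|\cdot\|_{p,q}$ for Lebesgue and Lorentz norms, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$, and
\[
\|u\|_X^2=\sup_{y\in\R^3,\,R>0}\frac1R\int_{|x-y|\le R}|u|^2\lesssim\|u\|_3^2 .
\]
We shall use freely the inequalities $\|u\|_6\lesssim\|u\|_{6,2}\lesssim\|\nabla|u|\|\le\|\nabla_Au\|$. To a spinor $u$ and a real vector field $V$ we associate
\[
\rho=|u|^2,\qquad G_{jk}=\Re\langle\nabla_ju,\nabla_ku\rangle_{\C^4},\qquad M_V=V\cdot\nabla_A+\tfrac12\dv V .
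\]
The matrix $G$ is nonnegative and the operator $M_V$ is antisymmetric. The following stationary variant of the identity of \cite{BDF} contains no derivative of the field.

\begin{proposition}\label{prop:virial}
Let $u\in\dom\DA^2$. There are a vector field $P$ and a matrix field $Q$, with $|P|\lesssim|B||u||\DA u|$ and $|Q|\lesssim|B||u|^2$, such that
\begin{equation}\label{virial}
\Re(\DA^2u,M_Vu)=\int\Big(G:\nabla V-\frac14\rho\,\Delta\dv V+P\cdot V+Q:\nabla V\Big)
\end{equation}
for every smooth $V$ which is bounded together with its derivatives.
\end{proposition}

Choosing $V$ depending on $u$ itself, we obtain our main tool.

\begin{theorem}[Bilinear virial inequality]\label{thm:key}
Let $K>0$, $u\in\dom\DA^2$ and $F=(\DA^2-K^2)u$. Then, with an absolute constant,
\begin{equation}\label{key}
\|u\|_{6,2}^2+K\|u\|_X^2\lesssim\int|F|\Big(|u|+\frac{|\nabla_Au|}K\Big)+\int|B||u|\Big(|u|+\frac{|\DA u|}K\Big).
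\end{equation}
\end{theorem}

For $A=0$ this is a relative of the uniform Sobolev inequality of \cite{KRS}. The proof is inspired by interaction Morawetz estimates \cite{CKSTT,PV} and by Serre's use of determinants of positive tensors \cite{S}.

\subsection{Local smoothing for large fields}

On $(\ker\DA)^\perp$ we define
\[
\Lambda=|\HH|^{1/2}|\DA|^{-1/2},
\]
so that $\Lambda^{-2}$ is the group speed, and $\Lambda=1$ in the massless case. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume (B) and let $m\in\R$. Then $\HH$ is purely absolutely continuous on $(\ker\DA)^\perp$, and the following properties are equivalent:
\begin{itemize}
\item[(i)] for all $f\in\dom\Lambda\subset(\ker\DA)^\perp$,
\begin{equation}\label{smoo}
\sup_{y\in\R^3,\,R>0}\frac1R\int_\R\int_{|x-y|\le R}|e^{it\HH}f|^2\,dx\,dt\lesssim\|\Lambda f\|^2 ;
\end{equation}
\item[(ii)] every zero mode $\varphi$ satisfies $\int_{|x|>R}|\varphi|^2=O(R^{-1})$ as $R\to\infty$.
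\end{itemize}
When they hold, the reverse of \eqref{smoo} is also true, even with $y=0$. They hold for every $B\in L^{3/2,1}$. They fail for a smooth field which belongs to $L^{3/2,q}$ for all $q>1$.
\end{theorem}

In particular \eqref{old} holds for every $B\in L^{3/2}$ without zero modes. The second estimate of \cite[Theorem 1.3]{BDF} extends as follows. We denote by $\nabla_A^r$ and $\nabla_A^\tau$ the radial and tangential parts of $\nabla_A$.

\begin{theorem}\label{thm:second}
Assume (B) and $\ker\DA=\{0\}$. Let $f\in H^1$ and $u=e^{it\HH}f$. Then $\|u\|_{L^6_xL^2_t}\lesssim\||\HH|^{1/2}f\|$. If moreover $B\in L^{3/2,1}$, then
\begin{multline}\label{smoo2}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}|\nabla_Au|^2+\|u\|_{L^\infty_xL^2_t}^2+\int_\R\int_{\R^3}\frac{|\nabla_A^\tau u|^2}{|x|}\\
+\sup_{R>0}\frac1{R^2}\int_\R\int_{|x|=R}|u|^2\lesssim\||\HH|^{1/2}|\DA|^{1/2}f\|^2\le\|\HH f\|^2 .
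\end{multline}
\end{theorem}

The constants in these two theorems depend on $B$ through a compactness argument. For small fields they are uniform, and in the massless estimate the space can be enlarged.

\begin{theorem}\label{thm:weak}
There is $c>0$ such that, if $\dv B=0$ and $\|B\|_{3/2,\infty}\le c$, then \eqref{smoo} holds for $m=0$ and all $f\in L^2$, with an absolute constant.
\end{theorem}

Thus \eqref{old} needs no condition on $C_1,C_2$ once $C_0$ is small enough. We do not claim that $C_0<1/4$ suffices.

\begin{remark}
The hypotheses of \cite[Theorem 1.3]{BDF} imply those of Theorem \ref{thm:second}. They include $C_1<\infty$ and $C_2\le1/3$. Hence $B(r\omega)$ has a uniform limit as $r\to\infty$, of the form $a(\omega)\omega$, and $\dv B=0$ forces $a=0$. So $|B(x)|\le b(|x|)$, where $b(r)=\int_r^\infty\sup_{|x|=s}|\partial_rB|\,ds$ is decreasing and $\int_0^\infty rb\,dr=C_2/2$. This gives $B\in L^{3/2,1}$. Since $\int_{S^2}|u(r\omega)|^2d\omega\le r^{-1}\|\nabla|u|\|^2$, it also gives $\int|B||u|^2\le\frac16\|\nabla_Au\|^2$, which excludes zero modes by \eqref{square}.
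\end{remark}

\begin{remark}
In the 2009 version of \cite{BDF}, estimate \eqref{old} is stated also for $e^{it\HH}$ with $m\ne0$. This needs a correction, even for $A=0$: the estimate \eqref{smoo} is two-sided, and $\Lambda$ is unbounded when $m\neq0$. The mass term discarded in \cite[\S3.2]{BDF} does not vanish, because $(\beta u,M_Vu)$ is purely imaginary.
\end{remark}

\section{Proof of the virial identities}

\subsection{Proof of Proposition \ref{prop:virial}}

Write $B_{jk}=\partial_jA^k-\partial_kA^j$ and $M_j=M_{\partial_jV}$, and sum over repeated indices. We have
\[
[\nabla_j,M_V]=M_j-iB_{jk}V_k,\qquad [\DA,M_V]=-i\alpha_jM_j-\alpha_jB_{jk}V_k .
\]
By density these identities hold for the corresponding forms on $H^1\times H^1$, since $A\in L^3$ and $\nabla A\in L^{3/2}$. As $\DA u\in H^1$ and $M_V$ is antisymmetric,
\begin{align*}
\Re(\DA^2u,M_Vu)&=\Re(\DA u,[\DA,M_V]u)\\
&=\Re(\nabla_lu,\alpha_l\alpha_jM_ju)-\Re(\DA u,\alpha_jB_{jk}V_ku).
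\end{align*}
The last term defines $P$. The terms with $l=j$ give $\int G:\nabla V+\frac14\int\nabla\rho\cdot\nabla\dv V$. For $l\ne j$ the matrix $\alpha_l\alpha_j$ is antihermitian and odd in $(l,j)$, so the remaining terms add up to
\[
-\frac12\sum_{l\ne j}(u,\alpha_l\alpha_j[\nabla_l,M_j]u)=\frac12\sum_{l\ne j}(u,i\alpha_l\alpha_jB_{lk}\,\partial_jV_k\,u).
\]
This defines $Q$. \qed

\subsection{The stress tensor}

We turn to Theorem \ref{thm:key}. By scaling we take $K=1$, and we call $\Q$ the right hand side of \eqref{key}. Fix a Schwartz function $\kappa\ge0$, with $\kappa\ge1$ on the unit ball and $\hat\kappa$ supported in the unit ball. Put $T=\kappa*G\ge0$ and $n=\kappa*\rho\ge0$. These functions and all their derivatives are in $L^1\cap L^\infty$. We have
\begin{equation}\label{cons}
\dv T=\tfrac14\nabla\Delta n+J,\qquad \tr T=n+\tfrac12\Delta n+q,\qquad \|J\|_1+\|q\|_1\lesssim\Q .
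\end{equation}
Indeed, the left side of \eqref{virial} equals $\Re(F,M_Vu)$. Hence $\dv G-\frac14\nabla\Delta\rho=P'+\dv Q'$ with $\|P'\|_1+\|Q'\|_1\lesssim\Q$. Moreover \eqref{square} gives $\tr G=\rho+\frac12\Delta\rho+\Re\langle F+\Sigma\cdot Bu,u\rangle$. Convolving with $\kappa$ we get \eqref{cons}.

We first use a classical multiplier. Let $\hat z=z/|z|$, $\Pi=I-\hat z\otimes\hat z$ and $\phi(z)=\sqrt{R^2+|z|^2}$, so that
\begin{equation}\label{mor}
|\nabla\phi|\le1,\qquad D^2\phi=\frac\Pi\phi+\frac{R^2}{\phi^3}\hat z\otimes\hat z,\qquad -\Delta^2\phi=\frac{15R^4}{\phi^7}.
\end{equation}
Testing the first equation in \eqref{cons} with translates of $\nabla\phi$, we obtain for all $x$ and $R$, with $z=x-y$,
\begin{equation}\label{lin}
\int\frac{T(y):\Pi}{|z|}\,dy+\int_{|z|\le R}\Big(\frac{\tr T(y)}R+\frac{n(y)}{R^3}\Big)dy\lesssim\Q .
\end{equation}
For $R\ge1$ we then test the second equation with a cutoff at scale $R$, while for $R\le1$ we use \eqref{lin} directly. This gives
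\begin{equation}\label{morrey}
\int_{|x-y|\le R}n(y)\,dy\lesssim R\,\Q .
\end{equation}

\subsection{Choice of the multiplier}

Define
\[
\Phi(x)=\int\frac{z\tr T(y)-T(y)z}{|z|^2}\,dy,\qquad z=x-y .
\]
We claim that
\begin{equation}\label{Phi}
\|\Phi\|_\infty\lesssim\Q,\qquad \int T:\nabla\Phi\ge0 .
\end{equation}
Given a unit vector $e$, let $Y(z)=(e\cdot\hat z)\hat z$. Then
\begin{gather*}
T:\nabla Y=\frac{(e\cdot\hat z)\,T:\Pi+\Pi e\cdot T\hat z}{|z|},\\
e\cdot\frac{z\tr T-Tz}{|z|^2}=\frac{(e\cdot\hat z)\,T:\Pi-\Pi e\cdot T\hat z}{|z|}.
\end{gather*}
Adding these identities and integrating by parts,
\[
e\cdot\Phi=2\int(e\cdot\hat z)\frac{T:\Pi}{|z|}\,dy-Y_k*J_k-\frac14Y_k*\partial_k\Delta n .
\]
The first two terms are $O(\Q)$ by \eqref{lin} and \eqref{cons}. For the third, write $n=\kappa_1*n$ with $\kappa_1$ Schwartz. As $Y$ is homogeneous of degree zero, $Y_k*\partial_k\Delta\kappa_1=O(\langle z\rangle^{-3})$, and \eqref{morrey} gives the bound $O(\Q)$.

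To prove the second claim, let $T=T(x)$ and $T'=T(y)$. Since $\nabla(z/|z|^2)=(I-2\hat z\otimes\hat z)/|z|^2$,
\[
\int T:\nabla\Phi=\iint\frac{(\tr T-2\hat z\cdot T\hat z)\tr T'-\tr(TT')+2T\hat z\cdot T'\hat z}{|z|^2}\,dx\,dy .
\]
After symmetrization in $x$ and $y$, the numerator becomes $\tr S\tr S'-\tr(SS')$ with $S=\Pi T\Pi$ and $S'=\Pi T'\Pi$. This is nonnegative because $S,S'\ge0$, and \eqref{Phi} is proved.

From \eqref{Phi} and \eqref{cons} we get
\[
-\frac14\int\dv\Phi\,\Delta n\le-\int\Phi\cdot J\lesssim\Q^2,\qquad
\dv\Phi=\frac1{|z|^2}*\Big(n+\frac14\Delta n+q\Big)-\frac{z_k}{|z|^2}*J_k .
\]
The Fourier transforms of $|z|^{-2}$ and $z/|z|^2$ are $2\pi^2|\xi|^{-1}$ and $-2\pi^2i\xi|\xi|^{-3}$. Since $\hat n$ is supported in the unit ball,
\[
\int|\xi|\Big(1-\frac{|\xi|^2}4\Big)|\hat n|^2\lesssim\Q^2+\int_{|\xi|\le1}|\hat n|\big(|\hat q|+|\hat J|\big)\lesssim\Q^2+\Q\|n\|_{\dot H^{1/2}} .
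\]
Therefore
\begin{equation}\label{half}
\|n\|_{\dot H^{1/2}}\lesssim\Q .
\end{equation}

\subsection{Proof of Theorem \ref{thm:key}}

Let $n_\nu$ be the part of $n$ at dyadic frequency $\nu\lesssim1$. By \eqref{half} and \eqref{morrey}, $\|n_\nu\|\lesssim\nu^{-1/2}\Q$ and $\|n_\nu\|_\infty\lesssim\nu^2\Q$. Hence $\|n_\nu\|_p\lesssim\nu^{2-5/p}\Q$, and $\|n\|_p\lesssim\Q$ for $p>5/2$. The same bound holds for $\tr T$, by \eqref{cons} and Bernstein's inequality. For $p\le3$, the Sobolev and diamagnetic inequalities give
\[
\|u\|_{L^{2p}(|\cdot-x|\le1)}^2\lesssim\tr T(x)+n(x).
\]
Taking the $L^p$ norm in $x$, we obtain $\|u\|_{11/2}^2+\|u\|_6^2\lesssim\Q$. The bound on $\|u\|_X$ follows from this for radii $R\le1$, and from \eqref{morrey} for $R\ge1$.

Finally, let $t=\Q^{1/2}$, which we may assume positive. The function $\min(|u|,t)$ has norm $O(t)$ in $L^{11/2}\cap L^\infty\subset L^{6,2}$. Testing $-\Delta_Au=u+F+\Sigma\cdot Bu$ with $(1-t/|u|)_+u$, we find
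\[
\|\nabla(|u|-t)_+\|^2\le\int_{|u|>t}|u|^2+\Q\le t^{-4}\|u\|_6^6+\Q\lesssim\Q .
\]
So $(|u|-t)_+$ also has norm $O(t)$ in $L^{6,2}$. \qed

\section{Unique continuation at infinity}

From now on $\mathfrak b(R)=\|B\|_{L^{3/2}(|x|>R)}$. This section proves the following result.

\begin{theorem}\label{thm:uc}
If $\psi\in H^1$, $\DA\psi=\lambda\psi$ with $\lambda\in\R\setminus\{0\}$, and $|x|^k\psi\in L^2$ for all $k\ge0$, then $\psi=0$.
\end{theorem}

Since $\beta\DA\beta=-\DA$, we may rescale to $\lambda=1$. We follow the usual passage from decay to compact support, as in \cite{KT}. To absorb the field we combine Theorem \ref{thm:key} with Wolff's method of tilting the weight, which rests on the next lemma.

\begin{lemma}[{\cite[Lemma 1]{W}; see also \cite[Lemma 2.1]{CET}}]\label{wolff}
Let $\nu\neq0$ be a finite positive measure on $\R^3$ with compact support, let $d\nu_k=e^{k\cdot Y}d\nu(Y)$, and let $\mathcal C$ be a convex body. There are points $k_j\in\mathcal C$ and pairwise disjoint convex bodies $E_j$ such that $\sum_j|E_j|^{-1}\ge|\mathcal C|/C$ and
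\[
\nu_{k_j}\big(\R^3\setminus(1+T)E_j\big)\le\tfrac12e^{-T/C}\nu_{k_j}(\R^3)\qquad(T\ge0).
\]
Here $C$ is absolute and the dilation is about the barycentre.
\end{lemma}

\subsection{A Carleman estimate}

Let $h(r)$ be smooth with $h'\ne0$, and let $d(r)>0$ be $\frac12$-Lipschitz. Identifying functions of $r$ with radial functions, we set
\begin{gather*}
\tau=|h'|,\quad K=\sqrt{1+\tau^2},\quad \theta=\sqrt{d/r},\quad \mathcal S_r=\{x:||x|-r|<d(r)\},\\
w=K^2|\psi|^2+|\nabla_A\psi|^2+\theta^{-2}|\nabla^r_A\psi|^2 .
\end{gather*}
For an interval $I\subset(0,\infty)$, let $I^*=\bigcup_{r\in I}(r-d(r),r+d(r))$.

\begin{proposition}\label{prop:carl}
For each $C_*\ge1$ there are $c_0,N_0>0$ with the following property. Assume that $d|h''|+d^2|h'''|\le C_*\tau$ on $I^*$, and that on $I$
\begin{gather}
d\le\min(r/2,|I|),\qquad \tau d\ge N_0,\qquad \tau\le C_*\theta K,\label{H1}\\
\frac{h'}rK^2+h''\tau^2\ge\frac{\tau K^2}{C_*r},\label{H2}\\
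\|B\|_{L^{3/2}(\mathcal S_r)}\le c_0\max\big\{\tau/K,\ (\tau r)^{-1/2}\big\}.\label{H3}
\end{gather}
Then every $\psi\in H^1$ with $\DA\psi=\psi$ satisfies
\begin{equation}\label{carl}
\int_{|x|\in I}e^{2h}w\le\int_{|x|\in I^*\setminus I}e^{2h}w ,
\end{equation}
provided the left hand side is finite.
\end{proposition}

Fix $r\in I$ and a point $x_0$ with $|x_0|=r$. The functions $d,\tau,K,\theta$ vary by bounded factors on $\mathcal S_r$, and we now use these letters for their values at $r$. Put
\[
N=\tau d,\qquad \ell=d/\theta,\qquad \mu=\tau/r=N/\ell^2 .
\]
By \eqref{H1} and \eqref{H3},
\begin{equation}\label{rel}
\frac\mu{\theta^2}=\frac\tau d=\frac{\tau^2}N,\qquad \frac{\tau^4}N\lesssim\mu K^2,\qquad \|B\|_{L^{3/2}(\mathcal S_r)}\lesssim c_0\theta .
\end{equation}
Take orthonormal coordinates $z=(z_1,z')$ centred at $x_0$, with first axis along $\nabla h(x_0)$. Let $y=(z_1/d,z'/\ell)$ and $\Omega_s=\{|y|<s\}$. Then $\Omega_{1/2}\subset\mathcal S_r$. On this set the radial direction is within $O(\theta)$ of the first axis, so that
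\[
w\simeq K^2|\psi|^2+|\nabla_A\psi|^2+\theta^{-2}|\nabla_1\psi|^2 .
\]
We shall find $\delta=\delta(C_*)>0$ such that
\begin{equation}\label{box}
\int_{\Omega_\delta}e^{2h}w\le e^{-\delta^2N}\int_{\Omega_{1/2}}e^{2h}w .
\end{equation}
This suffices. Indeed, averaging over $x_0$ gives
\[
\int_{||x|-r|<\delta d/4}e^{2h}w\le C_\delta e^{-\delta^2N_0}\int_{\mathcal S_r}e^{2h}w ,
\]
and integration over $I$ against $dr/d(r)$ yields \eqref{carl} for large $N_0$. We assume that \eqref{box} fails and contradict \eqref{H3}.

\subsection{Choice of the weight}

We fix small constants $\gamma$ and then $\epsilon$, both depending only on $C_*$, and put $\delta=\gamma\epsilon/64$. The constants $c_0$ and $N_0$ are chosen last. Implicit constants depend only on $C_*$, and $o(1)$ denotes a quantity which is as small as we wish when $N_0$ is large. For $|k|\le2\delta$ define
\begin{gather*}
\phi=\phi_k=h(r)+\tau z_1+\tfrac12\big(a_1z_1^2+a_2|z'|^2\big)+Nk\cdot y,\\
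a_1=h''(r)-\gamma\tau/d,\qquad a_2=h'(r)/r-\gamma\mu .
\end{gather*}
By \eqref{H2} and \eqref{rel}, for small $\gamma$ we have
\begin{equation}\label{pc}
a_2K^2+a_1\tau^2\gtrsim\mu K^2,\qquad |a_1|\lesssim\tau/d,\qquad |a_2|\lesssim\mu .
\end{equation}
On $\Omega_\epsilon$,
\begin{equation}\label{grad}
\partial_1\phi=\tau(1+O(\epsilon)),\qquad |\nabla_{z'}\phi|\lesssim\epsilon\theta\tau .
\end{equation}
The $y$-derivatives of $(|x|-r)/d$ are bounded uniformly in $\theta$, whence $\phi_0-h=-\frac\gamma2N|y|^2+O(N|y|^3)$. It follows that $\phi_k-h\le-\gamma\epsilon^2N/32$ on $\Omega_\epsilon\setminus\Omega_{\epsilon/2}$, and $\phi_k-h\ge-3\delta^2N$ on $\Omega_\delta$.

Let $\chi(y)$ be a cutoff supported in $\Omega_\epsilon$ and equal to $1$ on $\Omega_{\epsilon/2}$. Set
\[
v=v_k=\chi e^{\phi}\psi,\qquad [v]^2=K^2\|v\|^2+\|\nabla_Av\|^2+\theta^{-2}\|\nabla_1v\|^2 .
\]
Since \eqref{box} fails, $v\ne0$ and
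\begin{equation}\label{edge}
\int_{\Omega_\epsilon\setminus\Omega_{\epsilon/2}}e^{2\phi}w\le e^{-\delta^2N}\int_{\Omega_\delta}e^{2\phi}w=o(1)[v]^2 .
\end{equation}
Writing $M=M_k=M_{\nabla\phi}$, we have
\begin{equation}\label{conj}
(\DA^2-1-|\nabla\phi|^2)v+2Mv=e_2,\qquad |\DA v|\lesssim K|v|+|e_1|,
\end{equation}
where $e_1=e^\phi(\alpha\cdot\nabla\chi)\psi$ and $e_2=-e^\phi(2\nabla\chi\cdot\nabla_A\psi+\psi\Delta\chi)$. Notice that $|e_2|^2\le C_\epsilon\ell^{-2}e^{2\phi}w$ and $|\nabla_Ae_1|^2\le C_\epsilon d^{-2}e^{2\phi}w$. By \eqref{edge}, \eqref{rel}, Sobolev's inequality and $\tau/K\lesssim\theta$,
\begin{equation}\label{err}
\|e_2\|^2+\frac\tau K\int|B||e_1|^2=o(1)\mu[v]^2 .
\end{equation}

\subsection{The commutator estimate}

Pair \eqref{conj} with $v$ and take real parts. Since $\|\DA v\|^2=(1+O(c_0))\|\nabla_Av\|^2$ and $\mu\theta^{-2}\le K^2$, we get for $c_0\le\epsilon$
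\begin{equation}\label{freq}
\|\nabla_Av\|^2=(1+O(\epsilon))K^2\|v\|^2 .
\end{equation}
From \eqref{grad} and $|\Delta\phi|\lesssim\theta\tau K/N$ we also have
\begin{equation}\label{d1}
\tau\|\nabla_1v\|\lesssim\|Mv\|+\epsilon\theta\tau K\|v\| .
\end{equation}
In particular $(\tau/d)\|\nabla_1v\|^2\lesssim N^{-1}\|Mv\|^2+\epsilon^2\mu K^2\|v\|^2$, and $\mu[v]^2\lesssim\|Mv\|^2+\mu K^2\|v\|^2$.

Now pair \eqref{conj} with $Mv$. Identity \eqref{virial} gives
\begin{multline*}
2\|Mv\|^2+a_2\|\nabla_Av\|^2+(a_1-a_2)\|\nabla_1v\|^2+\int D^2\phi(\nabla\phi,\nabla\phi)|v|^2\\
\le\|e_2\|\|Mv\|+C\int|B|\Big(\tau K|v|^2+\frac\tau K|e_1|^2\Big).
\end{multline*}
By \eqref{rel}, \eqref{grad}, \eqref{freq} and \eqref{d1}, the left hand side is at least
\[
\|Mv\|^2+\big(a_2K^2+a_1\tau^2-C\epsilon\mu K^2\big)\|v\|^2 .
\]
Using \eqref{pc} and \eqref{err}, we conclude that for all $|k|\le2\delta$
\begin{equation}\label{comm}
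\|M_kv_k\|^2+\mu[v_k]^2\lesssim Z_k:=\tau K\int|B||v_k|^2 .
\end{equation}
In particular $Z=Z_k>0$.

\subsection{The $L^6$ estimate}

Take a smooth partition $\sum\chi_j^2=1$ adapted to $y$-balls of radius $N^{-1/2}$, with bounded overlap. On each ball $1+|\nabla\phi|^2$ differs by $O(\tau^2N^{-1/2})$ from a constant $K_j^2\simeq K^2$. Moreover
\[
|\partial_1\chi_j|^2\lesssim\mu\theta^{-2},\qquad |\nabla_{z'}\chi_j|^2\lesssim\mu,\qquad |\Delta\chi_j|\lesssim\tau^2/N .
\]
Thus \eqref{conj}, \eqref{rel} and \eqref{comm} give $\sum_j\|(\DA^2-K_j^2)(\chi_jv)\|^2\lesssim Z$. We apply \eqref{key} to each $\chi_jv$ and sum, using \eqref{freq}:
\[
\|v\|_6^2\le\sum_j\|\chi_jv\|_6^2\lesssim Z^{1/2}\|v\|+\int|B|\big(|v|^2+K^{-2}|e_1|^2\big).
\]
By \eqref{err} and \eqref{comm}, the last integral is $\lesssim\int|B||v|^2\lesssim c_0\|v\|_6^2$. Hence
\begin{equation}\label{L6}
\|v\|_6^2\lesssim Z^{1/2}\|v\| .
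\end{equation}
As $\mu K^2\|v\|^2\lesssim Z\le\tau K\|B\|_{L^{3/2}(\mathcal S_r)}\|v\|_6^2$, we obtain a first lower bound:
\begin{equation}\label{low1}
\|B\|_{L^{3/2}(\mathcal S_r)}\gtrsim\sqrt\mu/\tau=(\tau r)^{-1/2}.
\end{equation}

\subsection{Tilting the weight}

In the variable $Y=2Ny$ we have $|v_k|^2=e^{k\cdot Y}|v_0|^2$. Push the measure $\tau K|B||v_0|^2dx$ forward to this variable, convolve it with the indicator of the unit ball, and call the result $\nu$. Then $\nu_k(\R^3)\simeq Z_k$, and a slab of width $s$ has $\nu_k$-measure $O(sZ_k)$.

Apply Lemma \ref{wolff} with $\mathcal C=\{|k|\le\delta\}$. Fix $j$, and write $E=E_j$, $k=k_j$, and $Y_E$ for the barycentre of $E$. Since $E$ carries half of the mass, its width is $\gtrsim1$ in every direction. By John's theorem, its width is then $\lesssim|E|^{1/2}$ in all directions of the plane $\mathcal P$ spanned by the two shorter axes of its ellipsoid. Let $t=c\delta|E|^{-1/2}\le\delta$, with $c$ a small absolute constant. For a unit vector $\zeta\in\mathcal P$ and $|s|\le t$, the tail bound of the lemma gives
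\[
Z_{k+s\zeta}\lesssim e^{s\zeta\cdot Y_E}Z .
\]
Put $\eta=(\tau\zeta_1,\theta\tau\zeta')$. Then $M_{k+s\zeta}v_{k+s\zeta}=e^{s\zeta\cdot Y/2}p(s)$, where
\[
p(s)=Mv+s\big(\eta\cdot\nabla_Av+(\eta\cdot\nabla\phi)v\big)+s^2|\eta|^2v .
\]
So \eqref{comm} implies $\int e^{s\zeta\cdot(Y-Y_E)}|p(s)|^2dx\lesssim Z$. On the half space $\pm\zeta\cdot(Y-Y_E)\ge0$ we use the formula $\pm tp'(0)=4p(\pm t/2)-p(\pm t)-3p(0)$, and we obtain $t^2\|p'(0)\|^2\lesssim Z$. An integration by parts shows that
\[
\|p'(0)\|^2=\|\eta\cdot\nabla_Av\|^2+\|(\eta\cdot\nabla\phi)v\|^2-D^2\phi(\eta,\eta)\|v\|^2 .
\]
Since $|D^2\phi(\eta,\eta)|\lesssim\mu K^2$, we arrive at
\begin{equation}\label{tilt}
t\|\eta\cdot\nabla_Av\|+t\|(\eta\cdot\nabla\phi)v\|\lesssim Z^{1/2}.
\end{equation}

We deduce that
\begin{equation}\label{gain}
t\tau^2\|v\|\lesssim Z^{1/2}.
\end{equation}
If some unit $\zeta\in\mathcal P$ has $|\zeta_1|\ge1/2$, then $|\eta\cdot\nabla\phi|\gtrsim\tau^2$ by \eqref{grad}, and \eqref{gain} follows. Otherwise $\mathcal P$ contains unit vectors with $|\zeta'|\ge1/2$ and $\zeta'$ in any prescribed direction. Then \eqref{freq}, \eqref{tilt} and \eqref{d1} give
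\[
t\theta\tau K\|v\|\lesssim Z^{1/2}+t\tau\|\nabla_1v\|\lesssim Z^{1/2}+\epsilon t\theta\tau K\|v\| .
\]
The last term is absorbed, and $\theta K\gtrsim\tau$ yields \eqref{gain} again.

Let $\omega_j(x)$ be the volume of the intersection of $E_j$ with the unit ball centred at $Y(x)$, for $x\in\mathcal S_r$, and zero elsewhere. By disjointness, $\sum_j\omega_j\lesssim1$. From \eqref{L6} and \eqref{gain},
\[
Z\lesssim\nu_k(E_j)\lesssim\tau K\int\omega_j|B||v|^2\lesssim\frac K{t\tau}\|\omega_jB\|_{3/2}\,Z .
\]
As $|E_j|\gtrsim1$, it follows that
\[
\int_{\mathcal S_r}|B|^{3/2}\gtrsim\sum_j\|\omega_jB\|_{3/2}^{3/2}\gtrsim\Big(\frac{\delta\tau}K\Big)^{3/2}\sum_j|E_j|^{-3/4}\gtrsim\delta^{9/2}\Big(\frac\tau K\Big)^{3/2}.
\]
For small $c_0$, this and \eqref{low1} contradict \eqref{H3}. Proposition \ref{prop:carl} is proved. \qed

\subsection{Proof of Theorem \ref{thm:uc}}

The bound $\|\nabla_Au\|\lesssim\|\DA u\|+\|u\|$, applied to dyadic pieces of $\psi$, shows that $\nabla_A\psi$ also decays faster than any power. We use Proposition \ref{prop:carl} three times, always with an absolute $C_*$.

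\emph{Exponential decay.} Let $R$ be large. By the weak type maximal inequality in the radial variable, there is $r_0\in[2R,3R]$ such that
\begin{equation}\label{good}
\int_{|x|>R,\ ||x|-r_0|<s}|B|^{3/2}\lesssim\mathfrak b(R)^{3/2}\min(1,s/R)\qquad\text{for all }s>0 .
\end{equation}
Fix a smooth function $p>0$ with $p(t)=|t|^{1/2}$ for $t\le-1$ and $p(t)=1/t$ for $t\ge1$. With constants $a$ small and $L$ large, set $s_0=LR^{1/3}\le R$, $t=(r-r_0)/s_0$ and
\[
h'=a\sqrt{s_0/R}\;p(t),\qquad d=\tfrac1{10}s_0(1+|t|),\qquad I=[3R/2,\infty).
\]
Then $I^*\subset(R,\infty)$ and $d|h''|+d^2|h'''|\lesssim\tau$. Since $r\le3R(1+t_+)$, we have
\[
\tau\lesssim a\theta,\qquad |\tau h''|\lesssim a^2/r,\qquad \tau d\gtrsim aL^{3/2}.
\]
So \eqref{H1} and \eqref{H2} hold once we fix $a$ and then $L$. By \eqref{good}, $\|B\|_{L^{3/2}(\mathcal S_r)}\lesssim\mathfrak b(R)\theta^{4/3}$. Now $\tau/K\simeq a\theta$ for $t\le1$, while $(\tau r)^{-1/2}\simeq(aL^{3/2})^{-1/2}\theta$ for $t\ge1$. Hence \eqref{H3} holds for large $R$.

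The weight $e^h$ is increasing, grows polynomially at infinity, and satisfies $h(3R)-h(3R/2)\ge aR/8$. On $I^*\setminus I$ we have $\theta\simeq K\simeq1$. Thus \eqref{carl} gives
\[
\int_{|x|>3R}\big(|\psi|^2+|\nabla_A\psi|^2\big)\lesssim e^{-aR/4}\big(\|\psi\|^2+\|\nabla_A\psi\|^2\big).
\]

\emph{Compact support.} Choose $c>0$ with $e^{2c|x|}(|\psi|+|\nabla_A\psi|)\in L^2$. Take $h=cr+T\sqrt r$, $d=r/2$ and $I=[R,\infty)$. Here $r|h''|\le\tau/2$ and $\tau\ge c$, so all the hypotheses hold for one large $R$ and every $T>0$. Letting $T\to\infty$ in \eqref{carl}, we find $\psi=0$ for $|x|>R$.

\emph{Vanishing.} If $\psi\ne0$, there are arbitrarily small balls on which $\psi=0$ and whose boundary meets the support of $\psi$. Translate such a ball to $\{|x|<R\}$, and take $h=T/r$, $d=r/2$ and $I=[R/2,2R]$. For large $T$ we have $\tau\simeq K$ and \eqref{H1}, \eqref{H2} hold, the left side of \eqref{H2} being $\tau(2\tau^2-K^2)/r$. Condition \eqref{H3} holds if $R$ is small. Letting $T\to\infty$ gives $\psi=0$ on $\{|x|<2R\}$, a contradiction. \qed

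\section{The smoothing estimates}

Constants may now depend on $B$. For $\lambda>0$ and $\psi\in\dom\DA^2$ we write
\begin{gather*}
g=(\DA-\lambda)\psi,\qquad F=(\DA^2-\lambda^2)\psi,\\
\NN=\|F\|\big(\|\psi\|+\lambda^{-1}\|\nabla_A\psi\|\big)+\|g\|^2+\lambda^{-2}\|g\|_6^2 .
\end{gather*}
Negative energies are reduced to positive ones by conjugation with $\beta$. Theorem \ref{thm:key} gives
\begin{equation}\label{glob}
\|\psi\|_6^2+\lambda\|\psi\|_X^2\lesssim\NN+\int|B||\psi|^2 .
\end{equation}

\subsection{Estimate at infinity}

\begin{lemma}\label{lem:ext}
Let $\omega(R)=\|\psi\|_{L^6(|x|>R)}^2$. For $\lambda R\ge1$,
\begin{equation}\label{ext}
\omega(5R)+\lambda\|\one_{|x|>5R}\psi\|_X^2\lesssim\NN+\Big(\mathfrak b(R)+\frac1{\lambda R}\Big)\omega(R).
\end{equation}
Consequently, if $\lambda_n$ and $\|\psi_n\|_{L^6(|x|>2/\lambda_n)}$ are bounded and $\NN_n\to0$, then
\begin{equation}\label{tight}
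\limsup_{n\to\infty}\|\psi_n\|_{L^6(|x|>s/\lambda_n)}=O(s^{-k})\quad\text{as }s\to\infty,\text{ for every }k .
\end{equation}
\end{lemma}

\begin{proof}
Rescale to $\lambda=1$. In \eqref{virial} take $V=p(|x|/R)x/|x|$, where $p$ is smooth, $p=0$ on $[0,1]$, $p'>0$ on $(1,6)$ and $p=1$ on $[6,\infty)$. Then $\nabla V\ge0$, and $\nabla V\gtrsim R^{-1}I$ on $U=\{2R\le|x|\le5R\}$. Also $|\Delta\dv V|\lesssim R^{-3}\one_{R<|x|<6R}$. By H\"older's inequality, $R^{-1}\int_U|\nabla_A\psi|^2$ is bounded by the right side of \eqref{ext}. So is $R^{-1}\int_U|\psi|^2$, because $|\psi|\lesssim|\nabla_A\psi|+|g|$.

Now take a cutoff $\chi$ at scale $R$ with $\chi=0$ for $|x|\le2R$ and $\chi=1$ for $|x|\ge5R$. Since
\[
|(\DA^2-1)(\chi\psi)|\lesssim|F|+R^{-1}\one_U\big(|\psi|+|\nabla_A\psi|\big),
\]
estimate \eqref{key} for $\chi\psi$ gives \eqref{ext}. By \eqref{ext}, the left side $\Omega(s)$ of \eqref{tight} satisfies $\Omega(5s)\le o(1)\Omega(s)$ as $s\to\infty$, which proves \eqref{tight}.
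\end{proof}

For an eigenfunction with $\lambda>0$ we have $\NN=0$, so it decays faster than any power by \eqref{tight}. By Theorem \ref{thm:uc}, \emph{$\DA$ has no nonzero eigenvalue.}

\subsection{High and intermediate energies}

We claim that, for every $\lambda_0>0$,
\begin{equation}\label{mid}
\|\psi\|_6^2+\lambda\|\psi\|_X^2\le C(\lambda_0)\,\NN\qquad(\lambda\ge\lambda_0).
\end{equation}
Approximating $B$ by bounded fields with compact support, we have $\int|B||\psi|^2\le\epsilon\|\psi\|_6^2+C_\epsilon\|\psi\|_X^2$. So \eqref{glob} implies \eqref{mid} for large $\lambda$.

If \eqref{mid} failed on a compact range, then by \eqref{glob} there would be $\lambda_n\to\lambda>0$ and $\psi_n$ with $\|\psi_n\|_6=1$ and $\NN_n\to0$. The equation $\D\psi_n=(\alpha\cdot A+\lambda_n)\psi_n+g_n$ bounds $\psi_n$ in $H^1_{loc}$. A subsequence converges weakly in $L^6$ and strongly in $L^2_{loc}$ to a solution of $\DA\psi=\lambda\psi$. By \eqref{tight} this solution decays faster than any power, and by the equation it lies in $H^1$. Theorem \ref{thm:uc} gives $\psi=0$. Then $\int|B||\psi_n|^2\to0$, which contradicts \eqref{glob}.

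\subsection{Low energies}

Let $E$ be the spectral measure of $\DA$. We call $\psi$ a \emph{packet} at energy $\lambda$ if
\[
\psi=E([\lambda-\delta,\lambda+\delta])\psi,\qquad \|\psi\|^2=1/\delta,\qquad 0<\delta\le\delta(\lambda),
\]
where $\delta(\lambda)$ is chosen so small that
\begin{equation}\label{packet}
\|F\|\le3\lambda\delta^{1/2},\quad \|\nabla_A\psi\|\le2\lambda\delta^{-1/2},\quad \|g\|\le\min(\lambda,1),\quad \|g\|_{6,2}\le\lambda^{3/2}.
\end{equation}
Such a choice is possible. Indeed $\|g\|_{H^1}\to0$ uniformly as $\delta\to0$. Moreover $|B|^{1/2}(\DA+i)^{-1}$ is compact and $\lambda$ is not an eigenvalue, so $\int|B||\psi|^2=o(\|\psi\|^2)$, and \eqref{square} gives the second bound. Packets satisfy $\NN\lesssim\lambda$.

Define
\[
\Gamma(\lambda)=\sup\big\{\|\varphi\|_{L^{6/5}(|x|\le2/\lambda)}:\ \varphi\in\ker\DA,\ \|\varphi\|\le1\big\}.
\]
By H\"older's inequality $\Gamma\lesssim1/\lambda$. As $\ker\DA$ is a finite dimensional subspace of $L^2$, the function $\Gamma$ is continuous and $\lambda\Gamma(\lambda)\to0$ as $\lambda\to0$.

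\begin{proposition}\label{prop:packet}
Every packet satisfies $\|\psi\|_X^2\lesssim1+\lambda\Gamma(\lambda)^2$. If $\ker\DA=\{0\}$, then also $\|\psi\|_6^2\lesssim\lambda$.
\end{proposition}

\begin{proof}
By \eqref{mid} we may take $\lambda$ small. Fix a ball $U_0$ centred at the origin such that restriction to $U_0$ is injective on $\ker\DA$. Let $\varphi$ be the zero mode for which $\psi-\varphi$ is orthogonal to $\ker\DA$ in $L^2(U_0)$. Let $\chi=\chi_0(\lambda x)$ be a cutoff equal to $1$ for $|x|\le1/\lambda$ and to $0$ for $|x|\ge2/\lambda$, and put $u=\psi-\chi\varphi$. The identity
\[
(g,\chi\varphi)=\big(u+\chi\varphi,\ [\DA,\chi]\varphi-\lambda\chi\varphi\big)
\]
gives $\lambda\|\chi\varphi\|^2\lesssim\|g\|\|\varphi\|+\lambda\int_{|x|\le2/\lambda}|u||\varphi|+\lambda\int_{|x|\ge1/\lambda}|\varphi|^2$. For small $\lambda$ the last term is absorbed, so
\begin{equation}\label{coef}
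\|\varphi\|\lesssim1+\Gamma(\lambda)\|u\|_6 .
\end{equation}

We claim that $\|u\|_6^2\lesssim\lambda$ for small $\lambda$. Otherwise there are packets with $\lambda_n\to0$ and $\|u_n\|_6^2/\lambda_n\to\infty$. Divide them by $\|u_n\|_6$. Then $\|u_n\|_6=1$, $\NN_n\to0$, and $\lambda_n\|\varphi_n\|\to0$ by \eqref{coef}. Hence
\[
\|(\DA-\lambda_n)u_n\|\lesssim\|g_n\|+\lambda_n\|\varphi_n\|\to0 .
\]
A subsequence of $u_n$ converges in $L^2_{loc}$ to an $L^6$ solution of $\DA u=0$. This is a zero mode by Lemma \ref{lem:zero}, and it vanishes by the orthogonality in $L^2(U_0)$. Since $A\in L^3$, we get $\|Au_n\|\to0$.

The functions $\tilde u_n(x)=\lambda_n^{-1/2}u_n(x/\lambda_n)$ therefore satisfy $\|\tilde u_n\|_6=1$ and $\|(\D-1)\tilde u_n\|\to0$. A subsequence converges in $L^2_{loc}$ to a solution of $\D\tilde u=\tilde u$. By \eqref{tight} this solution is in $L^2$, so it is zero. Thus $\|\zeta\tilde u_n\|_6\lesssim\|\D(\zeta\tilde u_n)\|\to0$ for all $\zeta\in C_c^\infty$. Together with \eqref{tight}, this contradicts $\|\tilde u_n\|_6=1$, and the claim is proved.

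If there are no zero modes, then $u=\psi$ and the $L^6$ bound follows. In general, \eqref{ext} with $R=2/\lambda$ gives $\|\one_{|x|>10/\lambda}\psi\|_X\lesssim1$, while by \eqref{coef}
\[
\|\psi\|_{L^3(|x|\le10/\lambda)}\lesssim\lambda^{-1/2}\|u\|_6+\|\varphi\|\lesssim1+\lambda^{1/2}\Gamma(\lambda).\qedhere
\]
\end{proof}

\subsection{From packets to the flow}

This step combines Kato's theory \cite{K} with a change of variable as in \cite{RS}. Let $\mathcal F$ be the space of data whose $\DA$-spectral support is compact in $\R\setminus\{0\}$. Let $T$ be a bounded map from $H^1$ to a Hilbert space. Suppose that $\|T\psi\|^2\le c(\lambda)$ for all packets at energy $\pm\lambda$, with $c$ continuous.

Covering a compact interval $J\subset(0,\infty)$ by short packet intervals, with overlap at most two, we obtain
\begin{equation}\label{spec}
\|T\one_J(|\DA|)\|^2\lesssim|J|\max_Jc .
\end{equation}
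Hence, for $f\in\mathcal F$, the function $\lambda\mapsto T\one_{(0,\lambda]}(|\DA|)f$ is absolutely continuous, and its derivative $\Psi_f$ satisfies $\int\|\Psi_f\|^2d\lambda\lesssim\|c(|\DA|)^{1/2}f\|^2$.

Put $f_\pm=\one_{\pm\HH>0}f$. These projections commute with $|\DA|$ by \eqref{square}, and
\[
Te^{it\HH}f=\sum_\pm\int_0^\infty e^{\pm it\sqrt{m^2+\lambda^2}}\,\Psi_{f_\pm}(\lambda)\,d\lambda .
\]
The two terms have disjoint time frequencies. Plancherel's theorem gives
\begin{equation}\label{flow}
\int_\R\|Te^{it\HH}f\|^2dt=\sum_\pm\int_\R\|Te^{it|\DA|}\Lambda f_\pm\|^2dt\lesssim\|c(|\DA|)^{1/2}\Lambda f\|^2 .
\end{equation}
The upper bounds below extend from $\mathcal F$ to general data by Fatou's lemma.

\subsection{Proof of Theorem \ref{thm:main}}

Let $T$ be the indicator of a ball of radius $R$. Proposition \ref{prop:packet} allows $c(\lambda)=CR(1+\lambda\Gamma(\lambda)^2)$. By the adjoint of \eqref{spec}, compactly supported data have absolutely continuous $|\DA|$-spectral measure on $(0,\infty)$. By density and \eqref{square}, $\HH$ is absolutely continuous on $(\ker\DA)^\perp$.

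If (ii) holds, H\"older's inequality on dyadic shells gives $\Gamma(\lambda)\lesssim\lambda^{-1/2}$, and \eqref{flow} gives (i). If $B\in L^{3/2,1}$, the zero modes lie in $L^{3/2,\infty}$ by Lemma \ref{lem:zero}. This gives the same bound on $\Gamma$, so (i) holds in this case too.

Conversely, assume (i). By the identity in \eqref{flow}, the estimate holds for $e^{it|\DA|}$ with right side $\|f\|^2$, and hence for $m=0$. Recall that $e^{it\DA}$ has propagation speed at most one, by the conservation law $\partial_t|u|^2=\dv\langle u,\alpha u\rangle$. Let $\varphi$ be a zero mode, $f_0=\one_{|x|>2R}\varphi$, and $P_0=E(\{0\})$. For large $R$ and $|t|\le R$,
\[
e^{it\DA}(f_0-P_0f_0)=-P_0f_0\quad\text{on }U_0 .
\]
So (i) implies $R\|P_0f_0\|^2\lesssim\|f_0\|^2$. Since $\|f_0\|^2=(P_0f_0,\varphi)\le\|P_0f_0\|\|\varphi\|$, we get $\|f_0\|^2\lesssim R^{-1}\|\varphi\|^2$, which is (ii).

For the reverse inequality, let $g\in\mathcal F$. For $|t|\le R/2$, the part of $\cos(t\DA)g$ in $|x|>R$ has norm at most $\|\one_{|x|>R/2}\,g\|$. By the spectral theorem,
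\[
\lim_{R\to\infty}\frac1R\int_{|t|\le R/2}\int_{|x|\le R}|\cos(t\DA)g|^2\,dx\,dt=\frac12\|g\|^2 .
\]
Since $2\cos(t\DA)=e^{it|\DA|}+e^{-it|\DA|}$, we can apply this with $g=\Lambda f_\pm$ in \eqref{flow}. We find that the left side of \eqref{smoo}, with $y=0$, is at least $\frac12\|\Lambda f\|^2$. By (i) this extends to $\dom\Lambda$. The field for which (ii) fails is constructed in Example \ref{ex}. \qed

\subsection{Proof of Theorem \ref{thm:second}}

If $T$ is multiplication by $W\in L^3$, Proposition \ref{prop:packet} allows $c(\lambda)=C\lambda\|W\|_3^2$. The $L^6_xL^2_t$ estimate follows from \eqref{flow} by duality.

Let $B\in L^{3/2,1}$, let $\psi$ be a packet, and let $\chi$ be a cutoff to any ball of radius $1/\lambda$. By Lemma \ref{lem:zero} and H\"older's inequality,
\[
\|\chi\psi\|_\infty\lesssim\|\DA(\chi\psi)\|_{3,1}\lesssim\lambda^{-1/2}\big(\lambda\|\psi\|_6+\|g\|_6\big)\lesssim\lambda .
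\]
Next use \eqref{virial} with $V=\nabla\phi$ and $\phi$ as in \eqref{mor}. Since $|D^2\phi|\lesssim|x|^{-1}$, Hardy's inequality and \eqref{packet} give
\[
\int G:D^2\phi\lesssim\|F\|\|\nabla_A\psi\|+\|B\|_{3/2}\|\psi\|_6\|\DA\psi\|_6+\|\psi\|_\infty^2\int\frac{|B|}{|x|}\lesssim\lambda^2 .
\]
Thus \eqref{flow} applies with $c(\lambda)=C\lambda^2$, uniformly in $R$ and $y$, to
\[
R^{-1/2}\one_{|x|\le R}\nabla_A,\qquad R^{-3/2}\one_{|x-y|\le R},\qquad \phi^{-1/2}\nabla_A^\tau,
\]
and to $R^{-1}$ times the trace on $|x|=R$. Letting $R\to0$ in the second and third operators, we obtain \eqref{smoo2}. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

Suppose first that (B) holds as well. We have $\int|B||u||v|\lesssim c\|u\|_{6,2}\|v\|_{6,2}$. For small $c$ this excludes zero modes, by \eqref{square}. It also lets us absorb the magnetic term in \eqref{key}. By \eqref{packet}, packets then satisfy $\|\psi\|_X\le C$ with $C$ absolute, and \eqref{flow} gives the result.

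In general $\|A\|_{3,\infty}\lesssim c$, so $\DA$ is selfadjoint on $H^1$ with core $C_c^\infty$, by the Kato--Rellich theorem. Let $A_n\in C_c^\infty$ be a mollification of $\chi_0(x/n)A$, with $A_n\to A$ in $L^2_{loc}$. Then $\|\curl A_n\|_{3/2,\infty}\lesssim c$, and $\D_{A_n}\to\DA$ in the strong resolvent sense. The flows converge strongly, and Fatou's lemma concludes the proof. \qed

\appendix

\section{Zero modes}

Part (a) of the next lemma is known \cite{BE,FL}; we include the proof since it also gives the other parts.

\begin{lemma}\label{lem:zero}
Assume (B).
\begin{itemize}
\item[(a)] The space $\ker\DA$ is finite dimensional. Every $\varphi\in L^6$ with $\DA\varphi=0$ belongs to it.
\item[(b)] If $B\in L^{3/2,1}$, then $\ker\DA\subset L^{3/2,\infty}$.
\item[(c)] If $B\in L^{3/2,1}$ and $\ker\DA=\{0\}$, then $\|u\|_\infty\lesssim\|\DA u\|_{3,1}$ for $u\in H^1$.
\end{itemize}
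\end{lemma}

\begin{proof}
The kernel of $\D^{-1}$ is $O(|x-y|^{-2})$. Hence $\K=(\alpha\cdot A)\D^{-1}$ has norm $\lesssim\|A\|_3$ on $L^2$ and $L^{6/5}$. If $B\in L^{3/2,1}$, then $A\in L^{3,1}$, and $\K$ has norm $\lesssim\|A\|_{3,1}$ on $L^1$ and $L^{3,1}$. Split $A=A'+A''$ with $A''\in C_c^\infty$ and $A'$ small, and correspondingly $\K=\K'+\K''$. By Rellich's theorem, $\K$ is compact on $L^2$, and in the second case on $L^{3,1}$. The operator $1-\K'$ is inverted on all the relevant spaces by the same Neumann series.

If $\varphi\in L^6$ and $\DA\varphi=0$, then $w=\D\varphi\in L^2$ satisfies $w=\K w$, and $\varphi=\D^{-1}w$. This gives finite dimensionality. Moreover $(1-\K')w=\K''w\in L^1\cap L^2$. So $w\in L^{6/5}$ and $\varphi\in H^1$. In case (b) we also get $w\in L^1$, whence $\varphi\in L^{3/2,\infty}$.

In case (c), $1-\K$ is injective on $L^2$. By the same splitting, $w\in L^{3,1}$ and $(1-\K)w\in L^2$ imply $w\in L^2$. Thus $1-\K$ is injective, hence invertible, on $L^{3,1}$. If $\DA u\in L^{3,1}$, the solution $w\in L^{3,1}$ of $(1-\K)w=\DA u$ lies in $L^2$, so it equals $\D u$. Finally $\D^{-1}$ maps $L^{3,1}$ to $L^\infty$.
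\end{proof}

\begin{example}\label{ex}
We use the method of Loss and Yau \cite{LY}, who recover a potential from a spinor with divergence free current. Let $s\in\C^2$ be a unit vector, $e=\langle s,\sigma s\rangle$ and $r=|x|$. Their spinor
\[
\varphi_0=(1+r^2)^{-3/2}(1+i\sigma\cdot x)s
\]
solves $-i\sigma\cdot\nabla\varphi_0=3(1+r^2)^{-1}\varphi_0$. Its current $j_0=\langle\varphi_0,\sigma\varphi_0\rangle$ satisfies
\[
\dv j_0=0,\qquad |j_0|=(1+r^2)^{-2},\qquad x\cdot j_0=(e\cdot x)|j_0| .
\]
Put $L=\log(9+r^2)>2$ and
\[
j=Lj_0+\frac{r^2e-(e\cdot x)x}{(9+r^2)(1+r^2)^2}.
\]
The two terms have divergences $\pm2(e\cdot x)|j_0|/(9+r^2)$, so $\dv j=0$. The second term has length at most $|j_0|$. Therefore
\[
\nu=\frac j{|j|},\qquad \varphi=|j|^{1/2}\frac{(1+\sigma\cdot\nu)\varphi_0}{|(1+\sigma\cdot\nu)\varphi_0|}
\]
are smooth, and $\varphi$ has current $j$.

The vectors $i\varphi,\sigma_1\varphi,\sigma_2\varphi,\sigma_3\varphi$ form an orthogonal basis of $\C^2$ over $\R$. Since $\dv j=0$, the vector $-i\sigma\cdot\nabla\varphi$ is orthogonal to $i\varphi$. Hence
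\[
-i\sigma\cdot\nabla\varphi=(\sigma\cdot A)\varphi,\qquad A^k=|\varphi|^{-2}\Re\langle-i\sigma\cdot\nabla\varphi,\sigma_k\varphi\rangle .
\]
As $(\sigma\cdot j_0)\varphi_0=|j_0|\varphi_0$, we can write $\varphi=L^{1/2}(1+U)\varphi_0$, with a matrix $U$ such that $\partial^kU=O(\langle x\rangle^{-|k|}L^{-1})$ for all multi-indices $k$. It follows that
\[
|A|\lesssim\langle x\rangle^{-1}L^{-1},\qquad |B|\lesssim|\nabla A|\lesssim\langle x\rangle^{-2}L^{-1}.
\]
So $B\in L^{3/2,q}$ for every $q>1$. The zero mode $(\varphi,\varphi)$ of $\DA$ has $\int_{|x|>R}|\varphi|^2\simeq R^{-1}\log R$, and property (ii) of Theorem \ref{thm:main} fails.
\end{example}

\end{document}
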